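\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}

\title{Total positivity of Sheffer polynomials\\ from row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu [SIAM J. Discrete Math. 35 (2021)] gave criteria for total
positivity of order $r$ of the coefficient triangle and the Hankel
matrix of a sequence of Sheffer polynomials. The known proofs combine
the theory of exponential Riordan arrays, two theorems on production
matrices and a criterion for tridiagonal matrices.

We prove these criteria, for every $r$ and coefficientwise in all
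parameters, by a single induction which grows the required matrix in
the corner of an identity matrix. The tridiagonal criterion is
replaced by two row operations. The only tools are the chain rule,
multilinearity of the determinant and the Cauchy--Binet formula.

As applications we recover Zhu's results on Toeplitz matrices,
$3$-log-convexity, convolutions, branched continued fractions and
rook polynomials. Three row operations also prove the quadridiagonal
theorem of Deb, Dyachenko, P\'etr\'eolle and Sokal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Sheffer polynomials and their triangles}

Let $f(t)=\sum_{n\ge1}f_nt^n/n!$ be a real formal power series with
$f_1\ne0$, and let $\bar f$ be its compositional inverse. Throughout
the paper we write
\begin{equation}\label{eq:A}
A(t)=1/\bar f'(t),\qquad\text{so that}\qquad f'(t)=A(f(t)).
\end{equation}
For a series $g$ with $g(0)\ne0$, the \emph{Sheffer polynomials}
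$S_n(f,g;q)=\sum_{k=0}^nS_{n,k}(f,g)q^k$ are given by
\begin{equation}\label{eq:S}
\sum_{n\ge0}S_n(f,g;q)\frac{t^n}{n!}=g(t)e^{qf(t)},
\qquad S_{n,k}(f,g)=\frac{n!}{k!}[t^n]\,gf^k .
\end{equation}
Their reciprocals are $S_n^*(f,g;q)=q^nS_n(f,g;1/q)$. The
\emph{Sheffer triangle} $S(f,g)=[S_{n,k}(f,g)]_{n,k\ge0}$ is also
known as an exponential Riordan array.

Zhu \cite{Zhu21} considers three rescalings of this triangle. The
\emph{cycle-index triangle} has entries $S_{n,k}(f,g)/n!$. The
\emph{logarithmic} and \emph{fractional triangles}, which come from
$-\log(1-qf)$ and $1/(1-qf)$, have zeroth column $(1,0,0,\ldots)$ and
\[
L_{n,k}(f)=(k-1)!\,S_{n,k}(f,1),\qquad
\widetilde L_{n,k}(f)=k!\,S_{n,k}(f,1)\qquad(k\ge1).
\]

\subsection{Total positivity}

Let $\x$ be a set of indeterminates, let $\R^{\ge0}[\x]$ be the set
of polynomials with nonnegative coefficients, and let
$1\le r\le\infty$. A matrix over $\R[\x]$ is \emph{$\x$-TP$_r$} if its
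minors of order at most $r$ lie in $\R^{\ge0}[\x]$. We drop $\x$ for
real matrices, and we drop $r$ when $r=\infty$. A series
$h=\sum h_nt^n$ is a \emph{PF$_r$ function} if its Toeplitz matrix
$\Gamma(h)=[h_{i-j}]_{i,j\ge0}$ is TP$_r$.

A real sequence is \emph{Stieltjes moment} (SM) if it is the moment
sequence of a nonnegative measure on $[0,\infty)$. This holds if and
only if its Hankel matrix is TP. Accordingly, a sequence $(a_n)$ in
$\R[\x]$ is called \emph{$\x$-SM} if $[a_{i+j}]_{i,j\ge0}$ is $\x$-TP.
See \cite{Kar68,Pin10} for background.

\subsection{The criteria and their proofs}

Starting from the work of Bender and Canfield \cite{BC96} on cycle
index polynomials, Zhu obtained the following two criteria. The first
is \cite[Theorem 1.2]{Zhu21}.

\begin{thm}\label{thm:triangle}
Suppose that $g$ and at least one of $f$ and $A$ are PF$_r$ functions.
Then $S(f,g)$ and $S(f,g(f))$ are TP$_r$. So are the corresponding
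cycle-index triangles, $[L_{n,k}(f)]$ and $[\widetilde L_{n,k}(f)]$.
\end{thm}

The second combines \cite[Theorems 1.3, 3.12 and 3.13]{Zhu21}.

\begin{thm}\label{thm:hankel}
Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $A$ is a PF$_r$ function and $g=e^{\lambda f}$;
\item[\rm(b)] $A/(1+t)$ is a PF$_r$ function and
$g=(1+f)^\gamma e^{\lambda f}$.
\end{itemize}
Then
\begin{itemize}
\item[\rm(i)] $S(f,g)$ is $(\gamma,\lambda)$-TP$_r$;
\item[\rm(ii)] $[S_{i+j}(f,g;q)]_{i,j\ge0}$ and
$[S^*_{i+j}(f,g;q)]_{i,j\ge0}$ are $(\gamma,\lambda,q)$-TP$_r$;
\item[\rm(iii)] $[S_{i+j+1}(f,1;q)/q]_{i,j\ge0}$ is $q$-TP$_r$, and
$[f_{i+j+1}]_{i,j\ge0}$ is TP$_r$.
\end{itemize}
\end{thm}

Case (a) was also proved by P\'etr\'eolle and Sokal \cite{PS21}, in
the language of increasing forests. The case of Theorem
\ref{thm:triangle} in which $f$ is a PF function goes back to Chen
and Wang \cite{CW19}. Case (b) is the one that settles Sokal's
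conjecture on rook polynomials.

The proof in \cite{Zhu21} has four ingredients.
\begin{itemize}
\item[(1)] The formula of Deutsch, Ferrari and Rinaldi \cite{DFR09}
gives the production matrix of an exponential Riordan array, and this
matrix is then factored.
\item[(2)] Two theorems of P\'etr\'eolle, Sokal and Zhu
\cite[Section 9]{PSZ23} pass total positivity from a production matrix
to its output matrix, and then to the Hankel matrix.
\item[(3)] A separate induction treats the case in which $f$ is PF$_r$.
\item[(4)] In case (b), a criterion for coefficientwise total
positivity of tridiagonal matrices is quoted.
\end{itemize}
The related work \cite{CS23,DDPS23,PS21,Sok23,Zhu22} also rests on
production matrices. Recently Zhu \cite{Zhu26} found a different
route to Hankel total positivity through Poisson processes and Schur
polynomials. Its hypothesis is a full moment condition, so it
concerns the case $r=\infty$.

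Our proof quotes none of these results. We replace (2) and (3) by one
induction (Lemma \ref{lem:corner}), and (4) by two applications of
multilinearity (Lemma \ref{lem:rows}). In place of (1), the chain rule
gives the relevant operator in factored form. This operator is Zhu's
production matrix up to diagonal scaling, and the idea of drawing
Hankel positivity from the powers of a totally positive matrix is that
of \cite{PSZ23}. Our contribution is the shorter argument.

Section 2 contains the two lemmas, and Section 3 proves both theorems.
In Section 4 we derive the remaining assertions of
\cite[Theorems 1.1, 1.6 and 1.7]{Zhu21}, the result on rook
polynomials, and the quadridiagonal theorem of \cite{DDPS23}.

\section{Total positivity from row operations}

Rows and columns are indexed by $0,1,2,\ldots$. Every matrix that we
multiply is \emph{row-finite}, that is, each row has finitely many
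nonzero entries. By the Cauchy--Binet formula, products of such
matrices preserve the $\x$-TP$_r$ property. If $P$ is $\x$-TP$_r$, then
so is the block-diagonal matrix $I_n\oplus P$, because each of its
minors is $0$, $1$, or a minor of $P$ of no larger order.

The first lemma is a form of the classical principle that combining
neighbouring rows preserves total positivity.

\begin{lem}\label{lem:rows}
Let $X$ be $\x$-TP$_r$ with rows $X_0,X_1,\ldots$, and let
$0\le c_0\le c_1\le\cdots$ be integers. Suppose that, for each $n$,
row $n$ of $Y$ is a linear combination of $X_{c_n},\ldots,X_{c_{n+1}}$
with coefficients in $\R^{\ge0}[\x]$. Then $Y$ is $\x$-TP$_r$. The same
holds for columns.
\end{lem}

\begin{proof}
Expand a minor of $Y$ by multilinearity in its rows. Each term is an
element of $\R^{\ge0}[\x]$ times a determinant formed from rows
$X_{m_1},\ldots,X_{m_k}$ with $m_1\le\cdots\le m_k$. This determinant
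either is a minor of $X$ or has two equal rows.
\end{proof}

In particular, we may repeat or rescale rows and columns. Taking
$X=I$ shows that bidiagonal matrices over $\R^{\ge0}[\x]$ are $\x$-TP.

\begin{lem}\label{lem:corner}
If $P$ and $Q$ are row-finite and $\x$-TP$_r$, then
$\big[(P^iQ^j)_{0,0}\big]_{i,j\ge0}$ is $\x$-TP$_r$.
\end{lem}

\begin{proof}
Let $M_0=I$. To obtain $M_{n+1}$ from $M_n$, repeat row $n$ and column
$n$, and then multiply by $I_{n+1}\oplus P$ on the left and by
$I_{n+1}\oplus Q$ on the right. Every $M_n$ is then $\x$-TP$_r$. By
induction,
\[
M_n=\begin{bmatrix}
(P^iQ^j)_{0,0}&(P^iQ^n)_{0,l}\\[3pt]
(P^nQ^j)_{k,0}&(P^nQ^n)_{k,l}
\end{bmatrix}
\qquad(0\le i,j<n,\quad k,l\ge0).
\]
Indeed, row $n$ is the lower row $k=0$, and it also has the form of an
upper row with $i=n$. Its first copy therefore joins the upper blocks,
while the multiplication turns $P^n$ into $P^{n+1}$ in the lower
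blocks. The columns behave in the same way. Every minor of
$[(P^iQ^j)_{0,0}]$ occurs in the upper left block once $n$ is large.
\end{proof}

\section{Total positivity of the triangle and the Hankel matrix}

Identify a power series in $t$ with the column of its coefficients.
Then $\partial=d/dt$ is a nonnegative bidiagonal matrix.
Multiplication by a series $h$ is the matrix $\Gamma(h)$, which we
also denote by $h$. For any row-finite matrix $X$, the entry $X_{0,0}$
is the constant term of the series $X1$.

\begin{proof}[Proof of Theorem \ref{thm:hankel}]
Put $b=\gamma=0$ in case (a) and $b=1$ in case (b). In both cases
$A=(1+bt)\varphi$ with $\varphi$ a PF$_r$ function. Define
\[
J=(1+bt)(\partial+\lambda)+\gamma,\qquad D=\varphi J .
\]
Let $e_n$ be row $n$ of $I$, and let $v_n=\lambda e_n+(n+1)e_{n+1}$ be
row $n$ of $\partial+\lambda$. Row $n$ of $J$ is
$bv_{n-1}+\gamma e_n+v_n$, where $v_{-1}=0$. Lemma \ref{lem:rows}
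applies to both steps of
\begin{equation}\label{eq:twosteps}
(e_0,e_1,e_2,\ldots)\ \longrightarrow\
(e_0,v_0,e_1,v_1,\ldots)\ \longrightarrow\
(bv_{n-1}+\gamma e_n+v_n)_{n\ge0},
\end{equation}
with $c=(0,0,1,1,2,2,\ldots)$ and $c=(0,1,3,5,\ldots)$ respectively.
Hence $J$ is $(\gamma,\lambda)$-TP, and $D$ is
$(\gamma,\lambda)$-TP$_r$.

By \eqref{eq:A} we have $f'=(1+bf)\varphi(f)$, and so
$g'/g=\big(\lambda(1+bf)+\gamma\big)\varphi(f)$. The chain rule now
gives $\big(g\cdot u(f)\big)'=g\cdot(Du)(f)$ for every series $u$.
Iterating and setting $t=0$, we obtain
\begin{equation}\label{eq:chain}
n!\,[t^n]\,g\cdot u(f)=(D^nu)(0).
\end{equation}
The choices $u=t^j$ and $u=1$ give
\[
j!\,S_{i,j}(f,g)=(D^it^j)_{0,0},\qquad
S_{i+j}(f,g;0)=(D^iD^j)_{0,0}.
\]
Both matrices are $(\gamma,\lambda)$-TP$_r$ by Lemma \ref{lem:corner}.
This proves (i). Replacing $\lambda$ by $\lambda+q$ turns $S_n(f,g;0)$
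into $S_n(f,g;q)$ and proves (ii) for $S_n$.

If $\Delta(q)$ is a minor of $[S_{i+j}]$, then the same minor of
$[S^*_{i+j}]$ is $q^N\Delta(1/q)$, where $N$ is the sum of its row and
column indices. It has the same coefficients, which completes (ii).

For (iii), note that $A$ is PF$_r$ in both cases, so that
$[S_{i+j}(f,1;q)]$ is $q$-TP$_r$ by case (a). Delete its top row and
divide all entries by $q$. This gives the first claim. Setting $q=0$
gives the second, since $S_{n+1}(f,1;q)=f_{n+1}q+O(q^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
Let $C=\big[[t^i]f^j\big]_{i,j\ge0}$. If $A$ is PF$_r$, then $C$ is
TP$_r$ by Theorem \ref{thm:hankel}(i) with $g=1$. If $f$ is PF$_r$,
then $C$ is TP$_r$ by Lemma \ref{lem:corner}, because
$i!\,C_{i,j}=(\partial^if^j)_{0,0}$. Every triangle in the theorem is
obtained from one of
\[
C,\qquad \Gamma(g)\,C=\big[[t^i]\,gf^j\big],\qquad
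C\,\Gamma(g)=\big[[t^i]\,g(f)f^j\big]
\]
by multiplying rows and columns by positive numbers.
\end{proof}

\begin{rem}
The cases $Q=\Gamma(t)$ and $Q=P$ of Lemma \ref{lem:corner} are the
two theorems of \cite{PSZ23} mentioned in (2). Conversely, the lemma
follows from the first of them by multiplying two output matrices. The
matrices $M_n$ may be viewed as an algebraic counterpart of the planar
networks for Hankel matrices in \cite{LLYZ21,PSZ23}. Identity
\eqref{eq:chain} is the operator form of the generating-function
computation of production matrices; compare \cite{DFR09,Sok23}.
\end{rem}

\section{Applications}

\subsection{Cycle index polynomials}

The next result is \cite[Theorem 1.1]{Zhu21}, and the argument is
essentially the one given there.

\begin{prop}
Let $g$ be a PF$_r$ function. Suppose that
$x_n=\sum_{i\ge1}\lambda_i^n<\infty$ for $n\ge1$, where
$\lambda_i\ge0$. Then $g(t)\exp\big(\sum_{n\ge1}x_nt^n/n\big)$ is a
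PF$_r$ function.
\end{prop}

\begin{proof}
The series is the coefficientwise limit of
$g\prod_{i\le N}(1-\lambda_it)^{-1}$ as $N\to\infty$. The Toeplitz
matrix of $(1-\lambda_it)^{-1}$ arises from $I$ by adding $\lambda_i$
times row $n$ to row $n+1$ for $n=0,1,\ldots$ in turn, so it is TP by
Lemma \ref{lem:rows}. Products and limits preserve the TP$_r$ property.
\end{proof}

\subsection{Log-convexity, inverse triangles and convolutions}

Put $(\mathcal La)_n=a_na_{n+2}-a_{n+1}^2$. A sequence $a$ is
\emph{$3$-$\x$-log-convex} if all terms of $\mathcal La$,
$\mathcal L^2a$ and $\mathcal L^3a$ lie in $\R^{\ge0}[\x]$. A triangle
$[a_{n,k}]$ \emph{preserves the SM property} if
$z_n=\sum_ka_{n,k}x_ky_{n-k}$ is SM whenever $(x_n)$ and $(y_n)$ are.
The following deductions are known from \cite{WZ16,Zhu21}. We include
the proofs for completeness.

\begin{prop}
Assume the hypotheses of Theorem \ref{thm:hankel} with $r=\infty$,
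and let $\x=(\gamma,\lambda,q)$.
\begin{itemize}
\item[\rm(i)] The sequences $(S_n(f,g;q))$, $(S_n^*(f,g;q))$ and
$(f_{n+1})$ are $\x$-SM and $3$-$\x$-log-convex.
\item[\rm(ii)] For real $\gamma,\lambda\ge0$, the matrix
$[(-1)^{n-k}S_{n,k}(\bar f,1/g(\bar f))]$ is TP. So are
$[(-1)^{n-k}L_{n,k}(\bar f)]$ and
$[(-1)^{n-k}\widetilde L_{n,k}(\bar f)]$.
\item[\rm(iii)] For real $\gamma,\lambda\ge0$, the triangles $S(f,g)$,
$[S_{n+1,k+1}(f,1)]$ and $[\widetilde L_{n,k}(f)]$ preserve the SM
property.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $a$ be one of these sequences. It is $\x$-SM by Theorem
\ref{thm:hankel}. The minors
$\Delta_k(n)=\det[a_{n+i+j}]_{0\le i,j<k}$ satisfy the
Desnanot--Jacobi identity
\[
\Delta_k(n)\Delta_k(n+2)-\Delta_k(n+1)^2
=\Delta_{k+1}(n)\Delta_{k-1}(n+2).
\]
Hence $(\mathcal La)_n=\Delta_2(n)$,
$(\mathcal L^2a)_n=a_{n+2}\Delta_3(n)$ and
\[
(\mathcal L^3a)_n=\Delta_2(n+2)
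\big(\Delta_3(n)\Delta_3(n+2)+a_{n+3}^2\Delta_4(n)\big).
\]
All three lie in $\R^{\ge0}[\x]$.

(ii) The maps $u\mapsto g\cdot u(f)$ and
$u\mapsto u(\bar f)/g(\bar f)$ are mutually inverse. Hence so are the
triangles $S(f,g)$ and $S(\bar f,1/g(\bar f))$, and so are their
leading blocks. A leading block $X$ of $S(f,g)$ is TP, and its diagonal
entries are powers of $f_1=A(0)>0$. By Jacobi's complementary minor
formula, each minor of $[(-1)^{n-k}(X^{-1})_{n,k}]$ is a minor of $X$
divided by $\det X>0$. For the other two matrices, take
$\gamma=\lambda=0$ and rescale the columns.

(iii) We use Stieltjes' theorem that $(z_n)$ is SM if and only if
$[z_{i+j}]$ and $[z_{i+j+1}]$ are positive semidefinite \cite{ST43}.
Let $[a_{n,k}]$ be one of the first two triangles, and put
$B_n(u,v)=\sum_ka_{n,k}u^kv^{n-k}$. Theorem \ref{thm:hankel} with
$q=u/v$ shows that $[B_{i+j}(u,v)]$ is TP for $u\ge0$ and $v>0$. By
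continuity this also holds for $v=0$. Thus $[B_{i+j}]$ and
$[B_{i+j+1}]$ are positive semidefinite. If $\mu$ and $\nu$ represent
$(x_n)$ and $(y_n)$, then $z_n=\iint B_n(u,v)\,d\mu(u)\,d\nu(v)$, and
integration preserves semidefiniteness. For the third triangle, apply
the result for $S(f,1)$ to the SM sequence
$k!\,x_k=\int\!\!\int_0^\infty(su)^ke^{-s}\,ds\,d\mu(u)$.
\end{proof}

\subsection{Branched continued fractions}

Given $(\alpha_i)_{i\ge m}$, the equations
\begin{equation}\label{eq:bcf}
F_n=\frac1{1-\alpha_{n+m}\,z\,F_{n+1}\cdots F_{n+m}}\qquad(n\ge0)
\end{equation}
determine unique power series $F_n(z)$. The series $F_0$ is the
\emph{$m$-branched Stieltjes-type continued fraction} with these
coefficients. The following expansion appears in \cite{PS21} and
\cite[Theorem 1.6(vi)]{Zhu21}. We use the Euler--Gauss recurrence
method of \cite{PS21,PSZ23}, with auxiliary series built from $D$.

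\begin{prop}
Let $A=\prod_{i=1}^m(1+x_it)$, $g=e^{\lambda f}$ and $p=\lambda+q$.
Then $\sum_nS_n(f,g;q)z^n$ is the $m$-branched continued fraction with
\[
(\alpha_i)_{i\ge m}
=(p,x_1,\ldots,x_m,\ p,2x_1,\ldots,2x_m,\ p,3x_1,\ldots,3x_m,\ \ldots).
\]
For $\sum_nS_n^*(f,g;q)z^n$, replace $p$ by $q\lambda+1$ and $x_i$ by
$qx_i$.
\end{prop}

\begin{proof}
Let $D=A(\partial+p)$ and $\ell(u)=\sum_n(D^nu)(0)z^n$. Then
$\ell(u)=u(0)+z\ell(Du)$, and $\ell(1)=\sum_nS_n(f,g;q)z^n$ by
\eqref{eq:chain}. Put $A_i=\prod_{j=1}^i(1+x_jt)$, $G_{-1}=1$ and
\[
G_{k(m+1)+i}=z^{-k}\,\ell(A_it^k/k!)\qquad(k\ge0,\ 0\le i\le m).
\]
These are power series in $z$, since $D$ lowers the order in $t$ by at
most one. We claim that
\[
G_n-G_{n-1}=\alpha_{n+m}\,z\,G_{n+m}\qquad(n\ge0).
\]
Write $n=k(m+1)+i$. For $i\ge1$ the claim follows from
$A_i-A_{i-1}=x_itA_{i-1}$. For $i=0$ it follows from
$\ell(u)=u(0)+z\ell(Du)$ with $u=t^k/k!$, because
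$Dt^k=A_m(kt^{k-1}+pt^k)$. Hence every $G_n$ has constant term $1$, and
$F_n=G_n/G_{n-1}$ solves \eqref{eq:bcf} with $F_0=\ell(1)$. For
$S_n^*$, substitute $(1/q,qz)$ for $(q,z)$.
\end{proof}

\subsection{Laguerre and rook polynomials}

The next result was proved in \cite{DDPS23,Zhu21}. Its second part is
Sokal's conjecture.

\begin{prop}
The signless Laguerre polynomials
$\sum_k\binom{n+\gamma-1}{n-k}\frac{n!}{k!}q^k$ form a $(\gamma,q)$-SM
sequence. The rook polynomials $\sum_k\binom nk^2k!\,q^k$ form a
$q$-SM sequence.
\end{prop}

\begin{proof}
For $f=t/(1-t)$ we have $A=(1+t)^2$ and
$(1+f)^\gamma=(1-t)^{-\gamma}$. By \eqref{eq:S}, the first sequence is
$S_n(f,(1+f)^\gamma;q)$ and the second is $S_n^*(f,1+f;q)$. Apply case
(b) of Theorem \ref{thm:hankel}.
\end{proof}

\subsection{Quadridiagonal matrices}

The main technical lemma of Deb, Dyachenko, P\'etr\'eolle and Sokal
\cite{DDPS23} extends the tridiagonal criterion to four diagonals. It
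needs only one more step than \eqref{eq:twosteps}.

\begin{prop}
Let $L_1,L_2$ be lower bidiagonal, $U$ upper bidiagonal and $D_1,D_2$
diagonal, all with entries in $\R^{\ge0}[\x]$. Then
$L_1UL_2+L_1D_1+D_2L_2$ is $\x$-TP.
\end{prop}

\begin{proof}
Let $e_n$, $v_n$, $w_n$ and $p_n$ be row $n$ of $I$, $L_2$,
$UL_2+D_1$ and $L_1(UL_2+D_1)+D_2L_2$ respectively, and let terms with
index $-1$ be zero. With coefficients in $\R^{\ge0}[\x]$, the row $v_n$
combines $e_{n-1},e_n$; the row $w_n$ combines $v_n,e_n,v_{n+1}$; and
the row $p_n$ combines $w_{n-1},v_n,w_n$. Hence Lemma \ref{lem:rows}
applies to each step of
\[
(e_n)_{n\ge0}\ \longrightarrow\ (v_0,e_0,v_1,e_1,\ldots)\
\longrightarrow\ (v_0,w_0,v_1,w_1,\ldots)\ \longrightarrow\
(p_n)_{n\ge0}.\qedhere
\]
\end{proof}

\end{document}
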